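\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\pg}{\mathfrak p}
\newcommand{\qg}{\mathfrak q}
\newcommand{\kg}{\mathfrak k}
\newcommand{\ag}{\mathfrak a}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\vp}{\varphi}
\newcommand{\im}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hn}{\widehat\nabla}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Dg}{Diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spann}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
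\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[ERP $G_2$-structures on Lie groups]{A short proof of the classification of ERP $G_2$-structures on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Nicolini proved that there are five left-invariant extremally Ricci pinched $G_2$-structures on Lie groups up to equivalence and scaling, and also classified them up to equivariant equivalence. We give an elementary proof of both classifications, starting from Bryant's local identities. It uses neither their earlier structure theorem nor the theory of solvsolitons, and it reduces the problem to three linear equations for a complex symmetric $3\times3$ matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed positive $3$-form $\vp$ on a $7$-manifold $M$ is called a {\it closed $G_2$-structure}. It induces a metric and an orientation, and its torsion is the $2$-form $\tau=-\ast d\ast\vp$, for which $d\ast\vp=\tau\wedge\vp$. Bryant \cite[Corollary 3]{B} showed that $\int\scal^2\leq3\int|\Ric|^2$ when $M$ is compact, with equality precisely if
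\begin{equation}\label{ERP}
d\tau=\tfrac16|\tau|^2\vp+\tfrac16\ast(\tau\wedge\tau).
\end{equation}
Whether or not $M$ is compact, a solution with $\tau\ne0$ is said to be {\it extremally Ricci pinched} (ERP).

Left-invariant solutions on Lie groups were found by Bryant \cite{B}, Lauret \cite{L2}, Fino and Raffero \cite{FR1}, and Lauret and Nicolini \cite{LN1}, who then classified them in \cite{LN2}. Ball \cite{Ba} has since shown that homogeneous spaces give no further examples up to equivalence.

The proof in \cite{LN2} rests on the structure results of \cite{LN1}. These draw on the classification of closed $G_2$-structures on non-solvable groups \cite{FR2} and on the structure theory of solvsolitons \cite{L1}. The uniqueness of solvsolitons then settles one case, and the other two are solved entry by entry from commutators of $6\times6$ matrices. In this paper we prove the classification without any of these ingredients. Besides textbook material, we quote only Bryant's identities and two results of Milnor, all stated in Section \ref{preli}.

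Lie groups are assumed connected, and {\it scaling} means multiplying $\vp$ by a positive constant. An {\it equivalence} is a diffeomorphism pulling one $3$-form back to the other. It is {\it equivariant} if it is also a group isomorphism.

Let $\ggo$ have orthonormal basis $e_1,\dots,e_7$, put $(x_0,x_1,x_2):=(e_7,e_3,e_4)$, and write
$$
\ggo=\pg\oplus\qg,\qquad \pg:=\spann\{x_0,x_1,x_2\},\qquad \qg:=\spann\{e_1,e_2,e_5,e_6\}.
$$
The self-dual and anti-self-dual $2$-forms on $\qg$ have respective bases
$$
\begin{array}{lll}
\omega_0:=e^{12}+e^{56}, & \omega_1:=e^{26}-e^{15}, & \omega_2:=e^{16}+e^{25},\\
\sigma=\sigma_0:=e^{12}-e^{56}, & \sigma_1:=e^{26}+e^{15}, & \sigma_2:=e^{16}-e^{25}.
\end{array}
$$
We set $\omega_x:=\sum x^j(x)\omega_j$ for $x\in\pg$, and fix the positive $3$-form
\begin{equation}\label{phi}
\vp:=x^{012}+\textstyle\sum x^j\wedge\omega_j=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
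\end{equation}
For a Lie bracket $\mu$ on $\ggo$, we denote by $(G_\mu,\vp)$ the simply connected group with this left-invariant form.

Each row of Table \ref{data} lists numbers $a,b,\beta$, a complex symmetric matrix $S$ and a $1$-form $\nu\in\pg^*$, in the basis $x_0,x_1,x_2$. It defines a bracket by $[x_1,x_2]=0$, $[\qg,\qg]=0$ and
\begin{equation}\label{bracket}
[x_0,x_1]=ax_1+\beta x_2,\quad [x_0,x_2]=bx_2-\beta x_1,\quad [x,u]=\lambda(x)u\quad(x\in\pg,\ u\in\qg),
\end{equation}
where
\begin{equation}\label{lambda}
2\lambda(x)=\omega_x\sigma+\omega_{\Rea Sx}\,\sigma_1+\omega_{\Ima Sx}\,\sigma_2+\omega_{\gamma(x)}+\nu(x)\sigma .
\end{equation}
Here a $2$-form $\eta$ on $\qg$ stands for its matrix $(\eta(e_k,e_l))$, and $\gamma$ is the linear map sending $x_0,x_1,x_2$ to $\beta x_0,-ax_2,bx_1$. These are the brackets with the same names in \cite{LN2}, multiplied by $3$.

\begin{table}[ht]
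\renewcommand{\arraystretch}{1.7}
$$
\begin{array}{|c||c|c|c||c|}\hline
\mu & (a,b,\beta) & S & \nu & \scal(\pg)\\ \hline\hline
\mu_J & (0,0,0) & \left[\begin{smallmatrix}0&1&\im\\ 1&\im/\sqrt2&1/\sqrt2\\ \im&1/\sqrt2&-\im/\sqrt2\end{smallmatrix}\right] & 0 & 0\\[2mm] \hline
\mu_{M2} & (0,1,0) & \left[\begin{smallmatrix}0&-1&0\\ -1&0&\im\\ 0&\im&0\end{smallmatrix}\right] & x^2 & -2\\ \hline
\mu_{M3} & (0,\sqrt{3/2},0) & \tfrac{\im}{\sqrt2}\Dg(1,-2,1) & 0 & -3\\ \hline
\mu_{M1} & (c,2c,0) & \left[\begin{smallmatrix}\im/\sqrt5&-c&0\\ -c&-2\im/\sqrt5&0\\ 0&0&\im/\sqrt5\end{smallmatrix}\right] & -\tfrac{3}{\sqrt5}x^1 & -\tfrac{21}{5}\\[2mm] \hline
\mu_{rt} & (1,1,r) & 0 & -(r+2t)x^0 & -6\\ \hline
\end{array}
$$
\caption{The brackets, with $c=\sqrt{3/10}$, $r,t\in\RR$ and $\mu_B:=\mu_{00}$.}\label{data}
\end{table}

\begin{theorem}[Lauret--Nicolini \cite{LN2}]\label{main}
All the structures $(G_\mu,\vp)$ in Table \ref{data} are ERP. Let $G$ be any Lie group with a left-invariant ERP $G_2$-structure.
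\begin{itemize}
\item[(i)] Up to scaling, $G$ is equivalent to $(G_\mu,\vp)$ for exactly one $\mu$ among $\mu_B$, $\mu_{M1}$, $\mu_{M2}$, $\mu_{M3}$, $\mu_J$.
\item[(ii)] Up to scaling, $G$ is equivariantly equivalent to $(G_\mu,\vp)$ for exactly one $\mu$ among $\mu_{M1}$, $\mu_{M2}$, $\mu_{M3}$, $\mu_J$ and $\mu_{rt}$, $(r,t)\in\RR^2$.
\item[(iii)] Every $(G_{\mu_{rt}},\vp)$ is equivalent to $(G_{\mu_B},\vp)$. The Lie algebras $\mu_{rt}$ and $\mu_{r't'}$ are isomorphic if and only if $(r',t')=\pm(r,t)$.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{LN2} asserts that the $\mu_{rt}$ are pairwise non-isomorphic. The sign in (iii) is a necessary correction: changing the signs of $e_2,e_4,e_5$ is an isomorphism from $\mu_{rt}$ to $\mu_{-r,-t}$. This map takes $\vp$ to $-\vp$, so (ii) is not affected.
\end{remark}

The proof has the following steps.
\begin{itemize}
\item Section \ref{ideal} shows by two trace computations that $\qg$ is an abelian ideal. This fact was first proved in \cite{LN1}.
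\item Section \ref{eqs} rewrites the Jacobi identity as equations for $(S,\nu)$. They are the Gauss, Codazzi and Ricci equations of a maximal spacelike submanifold of a quadric in $\RR^{3,3}$. That correspondence is due to Ball \cite{Ba}, following Baraglia \cite{Bg}, and we derive the left-invariant case directly. The action on $\Lambda^2\qg^*$ is also the basic tool of \cite{LN2}.
\item Sections \ref{r0}--\ref{r2} solve the equations according to the rank of $D:=\Dg(a,b)$.
\item Section \ref{equiv} compares the solutions and finishes the proof.
\end{itemize}

\section{Preliminaries}\label{preli}

\begin{proposition}[{\cite[Section 4.6]{B}; see \cite[Section 3]{FR1}}]\label{bryant}
If $\vp$ is ERP and $|\tau|$ is constant, then $\tau\wedge\tau\wedge\tau=0$, and the Ricci operator is $-\frac16|\tau|^2$ times the orthogonal projection onto the kernel of $\tau\wedge\tau$.
\end{proposition}

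\begin{proposition}[{\cite[Theorems 3.1 and 1.5]{M}}]\label{milnor}
A left-invariant metric on a solvable Lie group is flat or has negative scalar curvature. If it is flat, the Lie algebra is the orthogonal sum of an abelian ideal and an abelian subalgebra acting on it by skew-symmetric maps.
\end{proposition}

For a metric Lie algebra with bracket $\mu$, let $B$ be the Killing form, viewed as an operator, and define $H$ by $\la H,\cdot\ra=\tr\ad$. Note that $H$ is orthogonal to the derived algebra. The standard formula \cite[7.38]{Be} is
\begin{equation}\label{ric0}
\Ric(z,z)=-\tfrac12|\ad z|^2+\tfrac14\textstyle\sum_{k,l}\la[e_k,e_l],z\ra^2-\tfrac12\la Bz,z\ra-\la[H,z],z\ra .
\end{equation}
Put $F\cdot\mu:=F\mu(\cdot,\cdot)-\mu(F\cdot,\cdot)-\mu(\cdot,F\cdot)$ and $|\mu|^2:=\sum_{k,l}|\mu(e_k,e_l)|^2$. Then \eqref{ric0} says that, for all symmetric $F$,
\begin{equation}\label{ric}
\tr(\Ric F)=\tfrac14\la F\cdot\mu,\mu\ra-\tfrac12\tr(BF)-\tr(\ad H\circ F).
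\end{equation}

The torsion of a closed $G_2$-structure lies in $\Lambda^2_{14}\simeq\ggo_2$, so it can be conjugated into a Weyl chamber. Thus a left-invariant ERP structure has a basis in which $\vp$ is \eqref{phi} and $\tau=t_1e^{12}+t_2e^{34}+t_3e^{56}$, with $t_1\ge t_2\ge0$ and $t_1+t_2+t_3=0$. Proposition \ref{bryant} gives $t_2=0$, so exactly one scaling makes $\tau=3\sigma$. We then call the bracket {\it normalized}. In that case
\begin{equation}\label{norm}
d\sigma=\vp-x^{012}=\textstyle\sum x^j\wedge\omega_j,\qquad d\ast\vp=3\sigma\wedge x^{012},\qquad \Ric=-3\pi_\pg,
\end{equation}
where $\pi_\pg$ is the projection onto $\pg$. Conversely, $d\vp=0$ and the first two equations imply that $\vp$ is ERP with $\tau=3\sigma$.

Let $W:=\Lambda^2\qg^*=\Lambda^+\oplus\Lambda^-$, with the $\omega_j$ and $\sigma_j$ as an orthonormal basis. The wedge product gives $W$ the quadratic form $|\eta^+|^2-|\eta^-|^2$. The natural action
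$$
\theta(E)\eta:=-\eta(E\cdot,\cdot)-\eta(\cdot,E\cdot)
$$
is an isomorphism $\mathfrak{sl}(\qg)\to\mathfrak{so}(3,3)$ that commutes with transposition. In an element of $\mathfrak{so}(3,3)$, the two diagonal blocks are skew-symmetric and the other two are transposes of each other.

As matrices, $(\omega_j)$ and $(\sigma_j)$ are commuting quaternionic triples, and $\theta(E)\eta=-E^t\eta-\eta E$. This gives the following rules, in which all basis vectors not mentioned go to zero:
\begin{equation}\label{rules}
\theta(\tfrac12\omega_j\sigma_k):\omega_j\leftrightarrow\sigma_k,\qquad
\theta(\tfrac12\omega_z):\omega_y\mapsto\omega_{z\times y},\qquad
\theta(\tfrac12\sigma):\sigma_1\mapsto\sigma_2\mapsto-\sigma_1.
\end{equation}

\section{The abelian ideal}\label{ideal}

Fix a normalized bracket. By \eqref{norm}, the forms $x^{012}$ and $\sigma\wedge\sigma=-2e^{1256}$ are closed. Their kernels $\qg$ and $\pg$ are therefore subalgebras, and
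$$
[x,u]=\lambda(x)u-\rho(u)x\qquad(x\in\pg,\ u\in\qg),
$$
where $\lambda$ is the representation of $\pg$ on $\qg\simeq\ggo/\pg$ and $\rho$ is that of $\qg$ on $\pg\simeq\ggo/\qg$. Closedness of the same two forms gives $\tr\lambda=0$ and $\tr\rho=0$.

Put $X_x:=\theta(\lambda(x))$. The formula for $d\sigma$, and then the identity $[X_x,X_y]\sigma=X_{[x,y]}\sigma$, give
\begin{equation}\label{X}
X_x\sigma=\omega_x,\qquad X_x\omega_y-X_y\omega_x=\omega_{[x,y]}.
\end{equation}

\begin{lemma}\label{flat}
The metric Lie algebra $\qg$ is solvable and flat, each $\rho(u)$ is skew-symmetric, and $H\in\pg$.
\end{lemma}

\begin{proof}
The form $\sigma$ is closed and non-degenerate on $\qg$. This forces $\qg$ to be solvable, as observed in \cite{C}. Indeed, a non-solvable $4$-dimensional Lie algebra is $\mathfrak s\oplus\RR$ with $\mathfrak s$ simple, and its center lies in the kernel of every closed $2$-form.

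Apply \eqref{ric} to $F=\pi_\qg$. Let $u_k$ be an orthonormal basis of $\qg$, and let $\mu_\qg,B_\qg,H_\qg$ refer to the Lie algebra $\qg$. Since $\lambda$ and $\rho$ are traceless,
\begin{gather*}
\la F\cdot\mu,\mu\ra=-|\mu_\qg|^2-2\textstyle\sum|\rho(u_k)|^2,\qquad
\tr(BF)=\tr B_\qg+\sum\tr\rho(u_k)^2,\\
\tr(\ad H\circ F)=\tr\ad_\qg H_\qg .
\end{gather*}
Comparing with \eqref{ric} for $\qg$ and $F=I$, we get
$$
0=\tr(\Ric\pi_\qg)=\scal(\qg)-\tfrac14\textstyle\sum|\rho(u_k)+\rho(u_k)^t|^2 .
$$
By Proposition \ref{milnor}, $\qg$ is flat and $\rho$ is skew-symmetric. In particular $\qg$ is unimodular, so $\tr\ad u=0$ for all $u\in\qg$.
\end{proof}

Let $\kg\subset\qg$ be a hyperplane. Non-zero self-dual forms are non-degenerate, so $y\mapsto\omega_y|_\kg$ is an isomorphism $\pg\to\Lambda^2\kg^*$. Hence there is a unique $e\in\pg$ with $\omega_e|_\kg=\sigma|_\kg$. The form $\omega_e$ is the mirror image of $\sigma$ in $\kg$, so $|e|=1$.

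\begin{lemma}\label{hyper}
If $\kg$ is invariant under $\lambda(\pg)$, then $\tr\lambda(e)|_\kg\neq0$.
\end{lemma}

\begin{proof}
Restricting \eqref{X} to $\kg$ gives $\omega_{[e,y]}|_\kg=(X_e\omega_y-\omega_y)|_\kg$. Taking the trace in $y$,
$$
\la H,e\ra=\tr\ad_\pg e=-2\tr\lambda(e)|_\kg-3 .
$$
It therefore suffices to show that $|H|<3$. Since $H\in\pg$ is orthogonal to $[\ggo,\ggo]$, formulas \eqref{ric0} and \eqref{norm} give $3|H|^2=|\Sigma|^2$, where $\Sigma$ is the symmetric part of $\ad H$. The $\pg\times\pg$ block of $\Sigma$ kills $H$ and has trace $|H|^2$. So $|\Sigma|^2\geq\frac12|H|^4$, and $|H|^2\leq6$.
\end{proof}

\begin{proposition}\label{abelian}
The subalgebra $\qg$ is an abelian ideal of $\ggo$.
\end{proposition}

\begin{proof}
The image of $\rho$ is a solvable subalgebra of $\mathfrak{so}(3)$. Hence $\rho(u)=\alpha(u)R$, where $R$ is skew-symmetric of rank $2$ and $\alpha\in\qg^*$ vanishes on $[\qg,\qg]$. The component of $d\vp=0$ with three arguments in $\qg$ reads
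\begin{equation}\label{dq}
d_\qg\omega_x=\alpha\wedge\omega_{Rx}.
\end{equation}
If $\qg$ is abelian, this gives $\alpha=0$ and we are done.

Suppose $\qg$ is not abelian. By Proposition \ref{milnor}, it has an oriented orthonormal basis $f_1,\dots,f_4$ in which the only non-zero brackets are $[f_3,f_1]=mf_2$ and $[f_3,f_2]=-mf_1$. Its closed $2$-forms are spanned by $f^{12},f^{34},f^{13},f^{23}$. So the closed self-dual forms are the multiples of $f^{12}+f^{34}$, and the closed anti-self-dual ones are the multiples of $f^{12}-f^{34}$. In particular $\alpha\ne0$ by \eqref{dq}.

Let $\kg:=\ker\alpha$, and let $e$ be a unit vector in $\ker R$. Both $\omega_e$ and $\sigma$ are closed on $\qg$, so for one choice of the sign of $e$ we have $\omega_e-\sigma=\pm2f^{34}$. Since $\alpha\in\spann\{f^3,f^4\}$, it follows that $\omega_e|_\kg=\sigma|_\kg$.

The $\pg$-component of the Jacobi identity for $u\in\qg$ and $x,y\in\pg$ is
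$$
\alpha(u)\big(R[x,y]-[Rx,y]-[x,Ry]\big)=\alpha(\lambda(y)u)\,Rx-\alpha(\lambda(x)u)\,Ry .
$$
Take $u\in\kg$. As $R$ has rank $2$, we get $\alpha(\lambda(x)u)=0$ for all $x$, so $\kg$ is invariant. Next take $\alpha(u)=1$ and $x=e$. This gives $[\ad_\pg e,R]=\alpha(\lambda(e)u)R$. Multiplying by $R$ and taking traces, we find $\alpha(\lambda(e)u)=0$. Thus $\lambda(e)$ maps $\qg$ into $\kg$, and $\tr\lambda(e)|_\kg=\tr\lambda(e)=0$. This contradicts Lemma \ref{hyper}.
\end{proof}

\section{The structure equations}\label{eqs}

We now know that $\ggo=\pg\ltimes_\lambda\qg$. Identify $W$ with $\RR\sigma\oplus\pg\oplus\CC$ by $\omega_y\leftrightarrow y$, $\sigma_1\leftrightarrow1$, $\sigma_2\leftrightarrow\im$, and extend $\la\cdot,\cdot\ra$ complex bilinearly to $\pg\otimes\CC$. Since $X_x\in\mathfrak{so}(3,3)$ and $X_x\sigma=x$, for $y\in\pg$ and $\zeta\in\CC$ we have
\begin{equation}\label{block}
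X_xy=\la x,y\ra\sigma+\nabla_xy+\la Sx,y\ra,\qquad X_x\zeta=\Rea(\bar\zeta Sx)+\im\nu(x)\zeta .
\end{equation}
Here $\nabla_x\in\mathfrak{so}(\pg)$, $S$ is a complex $3\times3$ matrix and $\nu\in\pg^*$. The second equation in \eqref{X} says that $S$ is symmetric and $\nabla$ is torsion-free. So $\nabla$ is the Levi-Civita connection of $\pg$. Put
$$
\hn_xS:=[\nabla_x,S]+\im\nu(x)S .
$$

\begin{proposition}\label{dict}
Through \eqref{block}, normalized brackets correspond bijectively to triples consisting of a Lie bracket on $\pg$, a traceless complex symmetric matrix $S$ and a form $\nu\in\pg^*$, such that for all $x,y\in\pg$,
\begin{gather}
\la Sx,\overline{Sy}\ra=2\la x,y\ra+\Ric_\pg(x,y)+\im\nu([x,y]),\label{GR}\\
(\hn_xS)y=(\hn_yS)x.\label{Cod}
\end{gather}
Two triples give equivariantly equivalent structures if and only if they agree after rotating $\pg$ and multiplying $S$ by a unit complex number.
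\end{proposition}

\begin{proof}
On $\pg\ltimes_\lambda\qg$, with $\lambda$ traceless, the forms $x^{012}$ and $e^{1256}$ are closed and $d\eta=\sum x^j\wedge X_{x_j}\eta$ for $\eta\in W$. So $X_x\sigma=x$ is equivalent to the first equation in \eqref{norm}, and it implies $d\vp=0$. Next,
$$
\ast\vp=e^{1256}+\textstyle\sum\ast_\pg x^j\wedge\omega_j,\qquad d\ast_\pg x^j=-\la H,x_j\ra x^{012},\qquad \sum\nabla_{x_j}x_j=H .
$$
Therefore $d\ast\vp=x^{012}\wedge(\sum X_{x_j}x_j-H)=x^{012}\wedge(3\sigma+\tr S)$. The second equation in \eqref{norm} thus means $\tr S=0$.

It remains to express that $[X_x,X_y]-X_{[x,y]}=0$. This operator lies in $\mathfrak{so}(3,3)$ and kills $\sigma$, so there are three blocks to consider. The block $\pg\to\CC$ gives \eqref{Cod}. The block $\CC\to\CC$ gives the imaginary part of \eqref{GR}. The block $\pg\to\pg$ says that the curvature of $\pg$ is
$$
([\nabla_x,\nabla_y]-\nabla_{[x,y]})z=\la x,z\ra y-\la y,z\ra x+\Rea\big(\overline{\la Sx,z\ra}Sy-\overline{\la Sy,z\ra}Sx\big).
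$$
In dimension $3$ this is equivalent to its trace, which is the real part of \eqref{GR}.

Finally, an equivariant equivalence is given by an element of $G_2$ fixing $\sigma$, and hence preserving $\pg$ and $\qg$. The subgroup of $G_2$ preserving $\qg$ is $\SO(\qg)$, acting on $\pg$ as it does on $\Lambda^+$. Its image in $\mathrm{GL}(W)$ is $\SO(3)\times\SO(3)$. So the stabilizer of $\sigma$ acts on $\pg\oplus\CC$ as the whole group $\SO(3)\times\SO(2)$.
\end{proof}

The next proof is the usual argument showing that complete spacelike submanifolds are graphs.

\begin{lemma}\label{solv}
The connected subgroup $P\subset\mathrm{GL}(W)$ with Lie algebra $\{X_x\}\simeq\pg$ is diffeomorphic to $\RR^3$. Consequently $\pg$ and $\ggo$ are solvable.
\end{lemma}

\begin{proof}
Give $P$ the left-invariant metric of $\pg$, and define $f:P\to\Lambda^+$ by $f(g):=(g\sigma)^+$. Its differential at $g$ sends $x\in\pg$ to $(gx)^+$, and
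$$
|(gx)^+|^2\geq|(gx)^+|^2-|(gx)^-|^2=|x|^2 .
$$
So $f$ pulls the Euclidean metric back to a complete metric. Hence $f$ is a covering, and therefore a diffeomorphism. If $\pg$ were not solvable, the matrix group $P$ would be $\mathrm{SU}(2)$, $\SO(3)$, $\mathrm{SL}_2(\RR)$ or $\mathrm{PSL}_2(\RR)$, none of which is contractible.
\end{proof}

A solvable $3$-dimensional Lie algebra has an abelian ideal $\ag$ of dimension $2$. After a rotation, $\ag=\spann\{x_1,x_2\}$ and
$$
L:=\ad x_0|_\ag=D+\beta J,\qquad D=\Dg(a,b),\quad a\leq b,\quad a+b\geq0,
$$
where $Jy:=x_0\times y$. Then $H=(a+b)x_0$ and, for $y,y'\in\ag$,
\begin{equation}\label{LC}
\nabla_{x_0}=\beta J,\qquad \nabla_yx_0=-Dy,\qquad \nabla_yy'=\la Dy,y'\ra x_0 .
\end{equation}
In other words $\nabla_x=\gamma(x)\times\cdot\,$, and the rules \eqref{rules} turn \eqref{block} into \eqref{lambda}.

The following lemma adapts an argument used for Einstein solvmanifolds and solvsolitons in \cite{H,L1}.

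\begin{lemma}\label{normal}
The skew-symmetric part of $\ad x_0$ is a derivation of $\ggo$. Moreover, $\beta[J,D]=0$ and $\hn_{x_0}S=0$.
\end{lemma}

\begin{proof}
Let $z\in\pg$ and $A:=\ad z$, and assume that
\begin{equation}\label{hyp}
[z,H]=0,\qquad A^t\ggo\subset[\ggo,\ggo]+\qg .
\end{equation}
The operator $B$ vanishes on $[\ggo,\ggo]+\qg$, because $\ggo$ is solvable and $\qg$ is an abelian ideal. So $BA=BA^t=0$. Also, $A$ commutes with $\ad H$ and with $\Ric=-3\pi_\pg$. Hence \eqref{ric} with $F=[A,A^t]$ reduces to
$$
0=\la[A,A^t]\cdot\mu,\mu\ra=|A^t\cdot\mu|^2-|A\cdot\mu|^2=|A^t\cdot\mu|^2 .
$$
Thus $A^t$ is a derivation, and so is $\Omega:=\frac12(A-A^t)$. It follows that $[K,X_x]=X_{\Omega x}$, where $K$ is the skew-symmetric part of $X_z$. By \eqref{block}, $K$ acts on $\sigma$, $\pg$ and $\CC$ as $0$, $\nabla_z$ and $\im\nu(z)$. Applying the identity to $\sigma$, and then reading its block $\pg\to\CC$, we obtain
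\begin{equation}\label{concl}
\nabla_z=\Omega|_\pg,\qquad \hn_zS=0 .
\end{equation}

Any $z\in\ker L$ is central in $\pg$, so it satisfies \eqref{hyp} and has $\Omega|_\pg=0$. Then \eqref{concl} and \eqref{LC} give $Dz=0$, and so $L^tz=2Dz-Lz=0$. Hence $\ker L=\ker L^t$, that is, $L^t\ag=L\ag$. This shows that $z=x_0$ satisfies \eqref{hyp} too. The corresponding derivation $\Omega$ kills $x_0$, so $\Omega|_\ag=\beta J$ commutes with $L$.
\end{proof}

With respect to $\pg=\RR x_0\oplus\ag$, write
$$
S=\begin{bmatrix}s&v^t\\ v&T\end{bmatrix},\qquad \nu=(\nu_0,w),\qquad v\in\CC^2,\quad w\in\RR^2,\quad s+\tr T=0 .
$$
Given $\hn_{x_0}S=0$, equation \eqref{Cod} says that $(\hn_yS)x_0=0$ for $y\in\ag$ and that $(\hn_{x_1}S)x_2=(\hn_{x_2}S)x_1$. By \eqref{LC}, these conditions are
\begin{equation}\label{C}
2Dv=-\im sw,\qquad (sI-T)D=\im vw^t,\qquad DJv=-\im TJw .
\end{equation}
The first two come from $(\hn_yS)x_0=0$. The third is the $\ag$-component of the remaining condition, whose $x_0$-component is the skew-symmetric part of the second.

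Given $\beta[J,D]=0$, equation \eqref{GR} becomes
\begin{equation}\label{G}
S\bar S=\Dg\big(2-a^2-b^2,\ 2-a(a+b),\ 2-b(a+b)\big)+\im\big(\nu([x_j,x_k])\big)_{j,k}.
\end{equation}
Its diagonal entries are the Hermitian norms $|Sx_j|^2$.

So the problem is to solve \eqref{C} and \eqref{G} subject to $\beta[J,D]=0$ and $\hn_{x_0}S=0$. The last two conditions hold trivially in every row of Table \ref{data}. They also imply that
\begin{equation}\label{zero}
\beta=\nu_0=0\quad\text{whenever } a\ne b\text{ and }S\ne0 .
\end{equation}
Below we freely multiply $S$ by a unit complex number. We also use the half-turn about $x_0$, which changes the signs of $v$ and $w$.

\section{Case $\rank D=0$}\label{r0}

\begin{example}\label{exJ}
For $\mu_J$ we have $S\bar S=2I$ and $w=0$, so \eqref{C} and \eqref{G} hold.
\end{example}

\begin{proposition}\label{p0}
A normalized bracket with $D=0$ is equivariantly equivalent to $\mu_J$.
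\end{proposition}

\begin{proof}
By \eqref{G}, $Sx_0=(s,v)\neq0$, so \eqref{C} gives $w=0$. Thus $\nu$ vanishes on $[\pg,\pg]\subset\ag$, and \eqref{G} reads $S\bar S=2I$. In particular $\Rea S$ and $\Ima S$ commute, so $S$ is diagonal in some real orthonormal basis. Its eigenvalues have modulus $\sqrt2$ and sum zero. Up to a common phase and their order, they are $\sqrt2$ times the three cube roots of unity.

In this basis, the diagonal of $\hn_{x_0}S=\beta[J,S]+\im\nu_0S=0$ gives $\nu_0=0$. Then $\beta=0$, because the eigenvalues are distinct. So $\pg$ is abelian, $\nu=0$, and $S$ is unique up to rotation and phase.
\end{proof}

\section{Case $\rank D=1$}\label{r1}

\begin{example}\label{exM23}
For $\mu_{M3}$ we have $v=w=0$, $T_{22}=s$ and $S\bar S=\Dg(\frac12,2,\frac12)$. For $\mu_{M2}$ we have $s=0$, $v=-x_1$, $w=x_2$ and
$S\bar S=\left[\begin{smallmatrix}1&0&\im\\0&2&0\\-\im&0&1\end{smallmatrix}\right]$.
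In both cases \eqref{C} and \eqref{G} hold.
\end{example}

\begin{proposition}\label{p1}
A normalized bracket with $\rank D=1$ is equivariantly equivalent to $\mu_{M2}$ or $\mu_{M3}$.
\end{proposition}

\begin{proof}
Here $a=0<b$, and \eqref{G} gives
$$
|Sx_1|^2=2,\qquad |Sx_0|^2=|Sx_2|^2=2-b^2 .
$$
So $\beta=\nu_0=0$ by \eqref{zero}. Also $Sx_0\ne0$, since otherwise $Sx_2=0$ as well and the traceless matrix $S$ would vanish. Equations \eqref{C} include $sw_1=0$ and $vw_1=0$, so $w_1=0$. What is left of \eqref{C} is
\begin{gather*}
2bv_2=-\im sw_2,\qquad b(s-T_{22})=\im v_2w_2,\qquad w_2T_{11}=0,\\
bT_{12}=-\im w_2v_1,\qquad bv_1=\im w_2T_{12}.
\end{gather*}

If $w_2=0$, then $S=s\Dg(1,-2,1)$. Hence $|s|^2=\frac12$ and $b^2=\frac32$, which is $\mu_{M3}$.

If $w_2\ne0$, then $T_{11}=0$ and $T_{22}=-s$. Since $Sx_1=(v_1,0,T_{12})\ne0$, the last two equations give $w_2^2=b^2$, and we may take $w_2=b$. The first two then give $2s=\im v_2=s/2$, so $s=v_2=0$. Finally $T_{12}=-\im v_1$, so $|v_1|=1$ and $b=1$. Choosing the phase with $v_1=-1$, we get $\mu_{M2}$.
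\end{proof}

\section{Case $\rank D=2$}\label{r2}

\begin{example}\label{exM1}
For $\mu_{rt}$ we have $S=0$, $w=0$ and $D=I$. For $\mu_{M1}$ we have $v=-cx_1$, $w=-\frac3{\sqrt5}x_1$, $T=s\Dg(-2,1)$ with $s=\im/\sqrt5$, and
$$
S\bar S=\left[\begin{smallmatrix}1/2&-3\im c/\sqrt5&0\\ 3\im c/\sqrt5&11/10&0\\ 0&0&1/5\end{smallmatrix}\right].
$$
In both cases \eqref{C} and \eqref{G} hold.
\end{example}

\begin{proposition}\label{p2}
A normalized bracket with $D$ invertible is equivariantly equivalent to $\mu_{M1}$ or to some $\mu_{rt}$.
\end{proposition}

\begin{proof}
Put $\xi:=D^{-1}w$. The first two equations in \eqref{C} give
$$
v=-\tfrac\im2s\,\xi,\qquad T=s\big(I-\tfrac12\xi\xi^t\big).
$$

If $s=0$, then $S=0$. The real part of \eqref{G} gives $a=b=1$. Then $[\pg,\pg]=\ag$, and the imaginary part gives $w=0$. This is $\mu_{rt}$, with $\beta=r$ and $\nu_0=-(r+2t)$.

If $s\neq0$, then $\tr S=0$ means $|\xi|^2=6$, and the third equation in \eqref{C} reads
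$$
DJ\xi=(2I-\xi\xi^t)JD\xi .
$$
Pairing with $\xi$ gives $\la D\xi,J\xi\ra=4\la D\xi,J\xi\ra$. So $\xi$ is an eigenvector of $D$, and the equation says that $J\xi$ is an eigenvector with twice the eigenvalue. As $a\leq b$ and $a+b\geq0$, we get $b=2a>0$, and we may take $\xi=-\sqrt6\,x_1$. Now \eqref{G} gives
$$
|s|^2=|Sx_2|^2=2-6a^2,\qquad \tfrac52|s|^2=|Sx_0|^2=2-5a^2 .
$$
Hence $a^2=\frac3{10}$ and $|s|^2=\frac15$, while $\beta=\nu_0=0$ by \eqref{zero}. Choosing the phase with $s=\im/\sqrt5$, we get $\mu_{M1}$.
\end{proof}

\section{Equivalences}\label{equiv}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dict} and Examples \ref{exJ}, \ref{exM23} and \ref{exM1}, each row of Table \ref{data} defines a normalized Lie bracket. By Propositions \ref{p0}, \ref{p1} and \ref{p2}, there are no others up to equivariant equivalence. Five points remain.

\smallskip
{\it The group $G$ is simply connected.} It suffices to show that $G_\mu$ has trivial center. By Lemma \ref{solv}, the simply connected group $P$ of $\pg$ acts faithfully on $W$, and hence on $\qg$. So a central element of $G_\mu=P\ltimes\qg$ is a vector $u\in\qg$ that is central in $\ggo$. Since $\Ric(u,u)=0$, formula \eqref{ric0} gives $u\perp[\ggo,\ggo]$. If $u\neq0$, every $\lambda(x)$ would map $\qg$ into the hyperplane $\qg\cap u^\perp$ and be traceless on it, contrary to Lemma \ref{hyper}.

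\smallskip
{\it Different rows are inequivalent, even after scaling.} An equivalence preserves $|\tau|$, so the scaling factor between two normalized structures is $1$. It also preserves the distribution $\ker(\tau\wedge\tau)$, whose leaves are isometric to $P$. By \eqref{GR} their scalar curvature is $|S|^2-6$. This is the last column of Table \ref{data}, and its five values are distinct.

\smallskip
{\it Different $\mu_{rt}$ are not equivariantly equivalent.} The bracket of $\pg$ determines $x_0=\frac12H$, and the orientation of $\pg$ then determines $J$. So $\beta=r$ and $\nu(x_0)=-(r+2t)$ are unchanged by the transformations in Proposition \ref{dict}.

\smallskip
{\it Each $\mu_{rt}$ is equivalent to $\mu_B$} (compare \cite[Proposition 3.5]{LN1}). The ideal $\ngo:=\ag\oplus\qg$ has the same bracket for all $r,t$. Let $N$ be its simply connected group. Write $\ad x_0=A_0+\Omega$ as the sum of its symmetric and skew-symmetric parts. By \eqref{lambda}, $A_0$ does not depend on $r,t$, and $\Omega=0$ for $\mu_B$. By Lemma \ref{normal}, $\Omega$ is a derivation killing $x_0$, so $[A_0,\Omega]=0$. Moreover $\Omega$ lies in the Lie algebra of $G_2$, since it acts on $\pg$ and on $\Lambda^+$ by the same map $rJ$.

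Parametrize $G_{\mu_{rt}}$ by $N\times\RR$ through $(n,h)\mapsto n\exp(hx_0)$. Its Maurer--Cartan form is
$$
e^{-h\Omega}\big(x_0\,dh+e^{-hA_0}n^{-1}dn\big).
$$
As $e^{-h\Omega}\in G_2$, the resulting $3$-form on $N\times\RR$ does not depend on $r,t$.

\smallskip
{\it Isomorphisms among the $\mu_{rt}$.} The eigenvalues of $\ad x_0$ on $\ngo=[\ggo,\ggo]$ are
$$
1\pm\im r,\qquad -\tfrac12\pm\im t,\qquad \tfrac12\pm\im(r+t).
$$
An isomorphism sends $x_0$ to $kx_0$ modulo $\ngo$ for some $k\in\RR$. By Lie's theorem, the two lists of eigenvalues then differ by the factor $k$, and the real parts force $k=1$. So $|r|$, $|t|$ and $|r+t|$ are invariants, which means $(r',t')=\pm(r,t)$.

Conversely, changing the signs of $e_2,e_4,e_5$ reverses $x_2,\omega_0,\omega_1,\sigma$ and fixes $x_0,x_1,\omega_2$. By \eqref{bracket} and \eqref{lambda}, it takes $\mu_{rt}$ to $\mu_{-r,-t}$.
\end{proof}

\begin{thebibliography}{LN2}

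\bibitem[Ba]{Ba} {\sc G. Ball}, Quadratic closed $G_2$-structures, {\it J. London Math. Soc.} {\bf 107} (2023); arXiv:2006.14155.

\bibitem[Bg]{Bg} {\sc D. Baraglia}, Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds, {\it J. Geom. Phys.} {\bf 60} (2010), 1903--1918.

\bibitem[Be]{Be} {\sc A. Besse}, {\it Einstein manifolds}, Springer, 1987.

\bibitem[B]{B} {\sc R. Bryant}, Some remarks on $G_2$-structures, Proc. G\"okova Geometry-Topology Conference (2005), 75--109.

\bibitem[C]{C} {\sc B.-Y. Chu}, Symplectic homogeneous spaces, {\it Trans. Amer. Math. Soc.} {\bf 197} (1974), 145--159.

\bibitem[FR1]{FR1} {\sc A. Fino, A. Raffero}, A class of eternal solutions to the $G_2$-Laplacian flow, {\it J. Geom. Anal.} {\bf 31} (2021); arXiv:1807.01128.

\bibitem[FR2]{FR2} {\sc A. Fino, A. Raffero}, Closed $G_2$-structures on non-solvable Lie groups, {\it Rev. Mat. Complut.} {\bf 32} (2019); arXiv:1712.09664.

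\bibitem[H]{H} {\sc J. Heber}, Noncompact homogeneous Einstein spaces, {\it Invent. Math.} {\bf 133} (1998), 279--352.

\bibitem[L1]{L1} {\sc J. Lauret}, Ricci soliton solvmanifolds, {\it J. reine angew. Math.} {\bf 650} (2011), 1--21.

\bibitem[L2]{L2} {\sc J. Lauret}, Laplacian solitons: questions and homogeneous examples, {\it Diff. Geom. Appl.} {\bf 54} (2017), 345--360.

\bibitem[LN1]{LN1} {\sc J. Lauret, M. Nicolini}, Extremally Ricci pinched $G_2$-structures on Lie groups, {\it Comm. Anal. Geom.} {\bf 30} (2022); arXiv:1902.06375.

\bibitem[LN2]{LN2} {\sc J. Lauret, M. Nicolini}, The classification of ERP $G_2$-structures on Lie groups, {\it Ann. Mat. Pura Appl.} {\bf 199} (2020); arXiv:1909.10620.

\bibitem[M]{M} {\sc J. Milnor}, Curvatures of left invariant metrics on Lie groups, {\it Adv. Math.} {\bf 21} (1976), 293--329.

\end{thebibliography}

\end{document}
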